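# On the Heinz and Kato inequalities in $L^p$ for generators of contraction semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-A$ and $-B$ generate semigroups which contract $L^1$ and $L^\infty$ over a measure space or a semifinite von Neumann algebra. We prove that the inequality $\|Af\|_q\le\|Bf\|_q$ for one exponent $q<\infty$ implies $\|Af\|_p\le C\frac{p}{p-1}\|Bf\|_p$ for all $1<p\le q$, with an absolute constant $C$. The operators need not be symmetric, local or commuting. It follows that the Heinz inequality and Kato's theorem on fractional powers hold for such generators in $L^p$, $1<p\le2$. We also determine the exact range of the Heinz inequality in $L^p$.

*2020 Mathematics Subject Classification:* 47D06, 47A63 (primary); 42B20, 46L52 (secondary).

## 1. Introduction and statement of the result

Let $A$ and $B$ be non-negative self-adjoint operators in a Hilbert space. We write $A\le B$ if $D(B^{1/2})\subset D(A^{1/2})$ and $\|A^{1/2}f\|\le\|B^{1/2}f\|$. Heinz [H] proved that in this case $D(B^\alpha)\subset D(A^\alpha)$ and
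$$\|A^\alpha f\|\le\|B^\alpha f\|,\qquad 0<\alpha\le 1/2.\tag{1.1}$$
For an arbitrary maximal accretive operator $B$, Kato [K, Theorem 1.1] proved that $D(B^\alpha)=D(B^{*\alpha})$ and
$$\|B^{*\alpha}f\|\le\kappa_\alpha\|B^\alpha f\|,\qquad \kappa_\alpha=\tan\frac{\pi(1+2\alpha)}4,\qquad 0<\alpha<1/2.\tag{1.2}$$

We consider the problem of whether these inequalities remain true in $L^p$ for generators of Markov semigroups. For (1.1), this asks whether the Sobolev norm $\|A^{1/2}f\|_p$ is determined, up to constants, by the size of the Dirichlet form alone. Interpolation with imaginary powers gives the range $\alpha<\min(1/p,1/p')$, where $p'=p/(p-1)$. This misses the square root for every $p\ne2$.

Throughout, $L^p=L^p(\mathcal M,\tau)$, where $\mathcal M$ is a von Neumann algebra with a normal semifinite faithful trace $\tau$ (see [PX]). The reader may keep in mind the case of a $\sigma$-finite measure space, where $\tau$ is the integral. A linear operator $T$ on $L^2$ is a *Dunford–Schwartz operator* if $\|Tf\|_p\le\|f\|_p$ for all $f\in L^2\cap L^p$ and $1\le p\le\infty$. We call $A$ a *Dunford–Schwartz generator* if $e^{-tA}$ is a strongly continuous semigroup of such operators on $L^2$. The semigroup then extends to a strongly continuous one on $L^p$, $1<p<\infty$, whose generator we denote by $-A_p$.

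Our main result is the following extrapolation theorem.

**Theorem 1.3.** *Let $A$ and $B$ be Dunford–Schwartz generators and let $1<q<\infty$. Suppose that $D(B_q)\subset D(A_q)$ and $\|A_qf\|_q\le\|B_qf\|_q$ for $f\in D(B_q)$. Then for every $1<p\le q$ we have $D(B_p)\subset D(A_p)$ and*
$$\|A_pf\|_p\le C\,p'\,\|B_pf\|_p,\qquad f\in D(B_p),\tag{1.4}$$
*where $C$ is an absolute constant.*

This solves the problem for $p\le2$. Each inequality below includes the corresponding inclusion of domains.

**Corollary 1.5.** *Let $A$ and $B$ be Dunford–Schwartz generators and let $1<p\le2$.*

(a) *If $A$ and $B$ are self-adjoint and $A\le B$, then*
$$\|A_p^\alpha f\|_p\le Cp'\|B_p^\alpha f\|_p,\qquad 0<\alpha\le1/2.$$

(b) *For $0<\alpha<1/2$ we have $D((B^*)_p^\alpha)=D(B_p^\alpha)$ and*
$$\|(B^*)_p^\alpha f\|_p\le C\kappa_\alpha\, p'\|B_p^\alpha f\|_p.$$

(c) *If $A$ is self-adjoint, $D(B)\subset D(A^{1/2})$, and $\|A^{1/2}f\|_2^2\le\operatorname{Re}\langle Bf,f\rangle$ on $D(B)$, then*
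$$\|A_p^\alpha f\|_p\le C\kappa_\alpha^{1/2}p'\|B_p^\alpha f\|_p,\qquad 0<\alpha<1/2.$$

Comparisons of this kind have been studied for many particular pairs of operators. For elliptic operators and Laplace–Beltrami operators they follow from the Riesz and reverse Riesz inequalities, under hypotheses such as Gaussian bounds, doubling and Poincaré inequalities [AT, AC]. For $A=-\Delta$, $B=-\Delta+V$ with $V\ge0$, and $\alpha=1/2$, Dziubański [D] obtained (a) with the constant $2^{(2-p)/p}$, using the pointwise domination of one heat kernel by the other. The Banach space Heinz–Kato inequality of Roidos [R] does not change the exponent, since it assumes an inequality in $L^p$ from the start.

The closest results come from the obstacle method. Ouyang, Spector and Stockdale [OSS] used it to prove a dimension-free weak type $(1,1)$ bound for the Riesz transforms. It was extended to arbitrary complete manifolds by Chen, Jiang, Li and Li [CJLL], to graphs by Wang [W], and to non-symmetric and magnetic operators by Ouhabaz [O2]. In these works the operator on the left-hand side is local, or enlarges supports by a bounded factor.

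Bañuelos, Hormozi and Volberg [BHV] allow a nonlocal operator on the left, provided that it is dominated pointwise by $B$ away from the support of the function. In particular they treat $A(A+B)^{-1}$ for commuting self-adjoint sub-Markov generators. An inequality between norms or forms gives no such pointwise domination. We know of no earlier proof of Theorem 1.3, or of Corollary 1.5(a) for general symmetric Markov semigroups on a measure space.

The proof combines a Brézis–Strauss decomposition [BS] at all dyadic heights (Lemma 2.3) with an $L^1$ estimate for functions of small support (Lemma 2.2). The latter replaces locality: an $L^1$ contraction cannot put more mass outside the support of a function than it removes from the inside. A mass balance is also what gives the $L^1$ bound in [D].

The exponents in Corollary 1.5(a) cannot be improved. More precisely, let $1<p<\infty$ and $0<\alpha\le1$. The inequality $\|A_p^\alpha f\|_p\le C_{p,\alpha}\|B_p^\alpha f\|_p$ holds for all self-adjoint Dunford–Schwartz generators $A\le B$ on all $\sigma$-finite measure spaces if and only if
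$$p\le2\ \text{ and }\ \alpha\le1/2,\qquad\text{or}\qquad p>2\ \text{ and }\ \alpha<1/p.\tag{1.6}$$
See Remark 2.10 and Section 3. The order of the constant as $p\to1$ is also optimal. We do not determine the best value of $C$.

## 2. Proof of Theorem 1.3

We write $\langle x,y\rangle=\tau(y^*x)$. For $h\in L^2$ and $1\le p\le\infty$,
$$\|h\|_p=\sup\{|\langle h,g\rangle|:\ g\in L^1\cap L^\infty,\ \|g\|_{p'}\le1\}.\tag{2.1}$$
Hence $\|\cdot\|_p$ is lower semicontinuous on $L^2$. It also follows that adjoints of Dunford–Schwartz operators, and their averages with respect to probability measures, are Dunford–Schwartz operators.

The left and right support projections of $w\in L^2$ have the same trace, which we denote by $\operatorname{rk}w$. For a function this is the measure of $\{w\ne0\}$. We have $\operatorname{rk}(w+w')\le\operatorname{rk}w+\operatorname{rk}w'$.

**Lemma 2.2.** *Let $S$ be a Dunford–Schwartz operator, and let $w\in L^1\cap L^\infty$ satisfy $\operatorname{rk}w\le m<\infty$. Then*
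$$\|(I-S)w\|_1\le3\,m^{1-1/s}\|(I-S)w\|_s,\qquad 1<s\le\infty.$$

*Proof.* Let $e_1$ and $e_2$ be the left and right supports of $w$, and put $e_j^\perp=1-e_j$. For $y\in L^1$,
$$e_1ye_2+e_1^\perp ye_2^\perp=\tfrac12\big(y+(2e_1-1)\,y\,(2e_2-1)\big).$$
The elements $2e_j-1$ are unitary. The two terms on the left have orthogonal left supports and orthogonal right supports, so their $L^1$ norms add. Therefore
$$\|e_1ye_2\|_1+\|e_1^\perp ye_2^\perp\|_1\le\|y\|_1.$$
Put $h=(I-S)w$ and take $y=Sw=w-h$. Since $w=e_1we_2$, we get
$$\|w-e_1he_2\|_1+\|e_1^\perp he_2^\perp\|_1\le\|Sw\|_1\le\|w\|_1.$$
By the triangle inequality, $\|e_1^\perp he_2^\perp\|_1\le\|e_1he_2\|_1$. Now $h=e_1h+e_1^\perp he_2+e_1^\perp he_2^\perp$, so
$$\|h\|_1\le\|e_1h\|_1+\|he_2\|_1+\|e_1he_2\|_1.$$
By Hölder's inequality, each term on the right is at most $m^{1-1/s}\|h\|_s$. ∎

For $\lambda>0$ and an element $v$ with polar decomposition $v=\omega|v|$, set
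$$P_\lambda v=\omega\min(|v|,\lambda),\qquad Q_\lambda v=v-P_\lambda v=\omega(|v|-\lambda)_+.$$
If $v\in L^s$ for some $s<\infty$, then $Q_\lambda v$ has support of finite trace, and so belongs to $L^1\cap L^s$.

The next lemma is a noncommutative form of the Brézis–Strauss decomposition. For functions, fixed point constructions of this type appear in [W], [He] and [BHV].

**Lemma 2.3.** *Let $T$ be a Dunford–Schwartz operator, $0<r<1$, and $Y=I-rT$. Let $x\in L^2$ and $f=Yx$. For every $\lambda>0$ there is $u_\lambda\in L^2$ such that*
$$\|f-Yu_\lambda\|_\infty\le\lambda,\qquad\operatorname{rk}u_\lambda\le\frac2\lambda\|Q_{\lambda/2}f\|_1.\tag{2.4}$$
*Moreover, $u_\lambda\to x$ in $L^2$ as $\lambda\to0$, and $u_\lambda\to0$ in $L^2$ as $\lambda\to\infty$.*

*Proof.* For $v,v'\in L^2$ we have
$$\operatorname{Re}\langle Q_\lambda v,P_\lambda v'\rangle\le\lambda\|Q_\lambda v\|_1=\langle Q_\lambda v,P_\lambda v\rangle.$$
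Exchanging $v$ and $v'$ and adding, we obtain $\operatorname{Re}\langle Q_\lambda v-Q_\lambda v',P_\lambda v-P_\lambda v'\rangle\ge0$. Consequently,
$$\|Q_\lambda v-Q_\lambda v'\|_2\le\|v-v'\|_2.\tag{2.5}$$
Thus $u\mapsto Q_\lambda(f+rTu)$ is a strict contraction of $L^2$. Let $u=u_\lambda$ be its fixed point and let $v=f+rTu=\omega|v|$. Then $f-Yu=v-u=P_\lambda v$, which proves the first inequality in (2.4).

Let $e=\chi_{(\lambda,\infty)}(|v|)$ and $m=\tau(e)=\operatorname{rk}u<\infty$. The element $y=\omega e$ satisfies $\|y\|_\infty\le1$ and $\|y\|_1=m$. Hence
$$\begin{aligned}\|u\|_1+\lambda m=\langle v,y\rangle&\le|\langle P_{\lambda/2}f,y\rangle|+|\langle Q_{\lambda/2}f,y\rangle|+|\langle rTu,y\rangle|\\&\le\frac\lambda2m+\|Q_{\lambda/2}f\|_1+\|u\|_1.\end{aligned}$$
Since $\|u\|_1<\infty$, the second inequality in (2.4) follows.

Finally, (2.5) and the identity $x=f+rTx$ give
$$\|u_\lambda\|_2\le\|Q_\lambda f\|_2+r\|u_\lambda\|_2,\qquad\|u_\lambda-x\|_2\le\|P_\lambda x\|_2+r\|u_\lambda-x\|_2.$$
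By dominated convergence, $\|Q_\lambda f\|_2\to0$ as $\lambda\to\infty$ and $\|P_\lambda x\|_2\to0$ as $\lambda\to0$. This proves both limits. ∎

We also need a standard estimate from real interpolation. We include the proof because the uniformity of the constant matters.

**Lemma 2.6.** *Let $1<q<\infty$ and $1<p\le(1+q)/2$. Suppose that $\|a_k\|_1\le2^km_k$ and $\|a_k\|_q\le2^km_k^{1/q}$ for $k$ in a finite subset of $\mathbb Z$. Then*
$$\Big\|\sum_ka_k\Big\|_p\le5\Big(\sum_k2^{kp}m_k\Big)^{1/p}.$$

*Proof.* We may assume that $M=\sum_k2^{kp}m_k>0$. Put $t_k=2^{k(p-1)}$ and $\gamma=(q-p)/(q-1)$. Then $\gamma\ge1/2$ and $\gamma/(p-1)=p'-q'$. Hence, for every $s>0$,
$$\sum_k2^{k\gamma}(s-t_k)_+^{q'}\le s^{q'}\sum_{k:\,t_k<s}2^{k\gamma}\le\frac{s^{p'}}{1-2^{-\gamma}}\le4s^{p'}.$$
Take $g\in L^{p'}$ with $\|g\|_{p'}^{p'}=M$. By the functional calculus for $|g|$, we have $\sum_k2^{k\gamma}\|Q_{t_k}g\|_{q'}^{q'}\le4M$. We split $g=P_{t_k}g+Q_{t_k}g$ in the $k$-th term and apply Hölder's inequality:
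$$\begin{aligned}\sum_k|\langle a_k,g\rangle|&\le\sum_k2^km_kt_k+\sum_k(2^{kp}m_k)^{1/q}\,2^{k\gamma/q'}\|Q_{t_k}g\|_{q'}\\&\le M+M^{1/q}(4M)^{1/q'}\le5M=5M^{1/p}\|g\|_{p'}.\end{aligned}$$
The lemma follows by duality. ∎

We can now prove the theorem for bounded generators.

**Proposition 2.7.** *Let $S$ and $T$ be Dunford–Schwartz operators, $0<r<1$, $X=I-S$ and $Y=I-rT$. Suppose that $1<q<\infty$ and $\|Xx\|_q\le K\|Yx\|_q$ for $x\in L^q$. Then*
$$\|Xx\|_p\le2160\,Kp'\|Yx\|_p,\qquad x\in L^p,\quad 1<p\le q.$$

*Proof.* The operator $Y^{-1}=\sum_{n\ge0}r^nT^n$ is bounded in every $L^s$ norm, $1\le s\le\infty$. Assume first that $p\le p_0:=(1+q)/2$. Fix $x\in L^1\cap L^\infty$, put $f=Yx$, and take $u_\lambda$ from Lemma 2.3. For $k\in\mathbb Z$ set
$$w_k=u_{2^k}-u_{2^{k+1}},\qquad m_k=2^{2-k}\|Q_{2^{k-1}}f\|_1.$$
By (2.4),
$$\operatorname{rk}w_k\le m_k,\qquad\|Yw_k\|_\infty\le3\cdot2^k.$$
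In particular $w_k=Y^{-1}Yw_k$ is bounded, so $w_k\in L^1\cap L^\infty$.

Lemma 2.2 for $rT$ with $s=\infty$ gives $\|Yw_k\|_1\le9\cdot2^km_k$. By Hölder's inequality, $\|Yw_k\|_q\le9\cdot2^km_k^{1/q}$. We now use the hypothesis, and then Lemma 2.2 for $S$ with $s=q$, to obtain
$$\|Xw_k\|_q\le9K\,2^km_k^{1/q},\qquad\|Xw_k\|_1\le27K\,2^km_k.\tag{2.8}$$

For every $s>0$,
$$4\sum_{k\in\mathbb Z}2^{k(p-1)}(s-2^{k-1})_+\le\frac{4s\,(2s)^{p-1}}{1-2^{1-p}}=\frac{4^ps^p}{2^{p-1}-1}\le\frac{2\cdot4^ps^p}{p-1}.$$
Applying this to $|f|$ and taking the trace, we get
$$\Big(\sum_{k\in\mathbb Z}2^{kp}m_k\Big)^{1/p}\le4\Big(\frac2{p-1}\Big)^{1/p}\|f\|_p\le8p'\|f\|_p.\tag{2.9}$$
Lemma 2.6, together with (2.8) and (2.9), yields
$$\Big\|X\sum_{|k|\le N}w_k\Big\|_p\le1080\,Kp'\|f\|_p.$$
The sum equals $u_{2^{-N}}-u_{2^{N+1}}$, which tends to $x$ in $L^2$. By (2.1), $\|Xx\|_p\le1080\,Kp'\|Yx\|_p$. This extends to all $x\in L^p$ by density.

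If $p_0<p\le q$, we apply the Riesz–Thorin theorem to $XY^{-1}$ between $L^{p_0}$ and $L^q$. Its norm on $L^p$ is at most $1080\,Kp_0'$, and $p_0'\le2q'\le2p'$. ∎

*Proof of Theorem 1.3.* For $\varepsilon>0$, the resolvents $S=(I+\varepsilon A)^{-1}$ and $T=(I+\varepsilon B)^{-1}$ are averages of the semigroups. So they are Dunford–Schwartz operators, and their extensions to $L^p$ are the resolvents of $A_p$ and $B_p$.

Let $x\in L^q$. Then $Tx\in D(B_q)\subset D(A_q)$, and
$$\|(I-S)Tx\|_q=\varepsilon\|SA_qTx\|_q\le\varepsilon\|B_qTx\|_q=\|(I-T)x\|_q.$$
Writing $x=Tx+(I-T)x$, we conclude that $\|(I-S)x\|_q\le3\|(I-T)x\|_q$. For $0<r<1$ we have $(1-r)\|x\|_q\le\|(I-rT)x\|_q$, and hence $\|(I-T)x\|_q\le2\|(I-rT)x\|_q$.

Thus Proposition 2.7 applies with $K=6$. Letting $r\to1$, we obtain
$$\|(I-S)f\|_p\le Cp'\|(I-T)f\|_p,\qquad f\in L^p,$$
with $C=12960$. For $f\in D(B_p)$, division by $\varepsilon$ gives
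$$\|A_p(I+\varepsilon A_p)^{-1}f\|_p\le Cp'\|TB_pf\|_p\le Cp'\|B_pf\|_p.$$
As $\varepsilon\to0$, $(I+\varepsilon A_p)^{-1}f\to f$ in $L^p$. The space $L^p$ is reflexive and the graph of $A_p$ is weakly closed. Therefore $f\in D(A_p)$ and (1.4) holds. ∎

*Proof of Corollary 1.5.* We use standard properties of fractional powers, for which see [Ha]. By Bochner's subordination formula, for $0<\alpha<1$ the operator $e^{-tA^\alpha}$ is an average of the operators $e^{-sA}$, $s\ge0$, with respect to a probability measure. The same formula holds on $L^p$. Hence $A^\alpha$ is a Dunford–Schwartz generator and $(A^\alpha)_p=A_p^\alpha$. The same is true of $B^\alpha$ and $B^{*\alpha}$.

Part (a) now follows from (1.1) and Theorem 1.3 with $q=2$. Part (b) follows from (1.2) by applying the theorem to $\kappa_\alpha^{-1}B^{*\alpha}$ and $B^\alpha$, and then exchanging $B$ and $B^*$.

To prove (c), let $f\in D(B)$, $t>0$ and $v=(I+tB)^{-1}f$, so that $f-v=tBv$. By the spectral theorem and the hypothesis,
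$$\begin{aligned}\langle f-(I+tA)^{-1}f,f\rangle&=\min_{y\in D(A^{1/2})}\big(\|f-y\|_2^2+t\|A^{1/2}y\|_2^2\big)\\&\le\|f-v\|_2^2+\operatorname{Re}\langle f-v,v\rangle\\&=\operatorname{Re}\langle f-(I+tB)^{-1}f,f\rangle.\end{aligned}$$
We integrate over $(0,\infty)$ against $\pi^{-1}\sin(2\pi\alpha)\,t^{-1-2\alpha}dt$. Balakrishnan's formula and (1.2) give
$$\|A^\alpha f\|_2^2\le\operatorname{Re}\langle B^{2\alpha}f,f\rangle=\operatorname{Re}\langle B^\alpha f,B^{*\alpha}f\rangle\le\kappa_\alpha\|B^\alpha f\|_2^2.$$
Since $D(B)$ is a core for $B^\alpha$, the resulting bound extends to $D(B^\alpha)$. Theorem 1.3 for $\kappa_\alpha^{-1/2}A^\alpha$ and $B^\alpha$ completes the proof. ∎

**Remark 2.10.** The second range in (1.6) follows from classical interpolation. Let $A\le B$ be self-adjoint Dunford–Schwartz generators on a $\sigma$-finite measure space, and let $\delta>0$. By (1.1), the analytic family $U(z)=(A+\delta)^z(B+\delta)^{-z}$ consists of contractions on $L^2$ for $0\le\operatorname{Re}z\le1/2$. Cowling's theorem on imaginary powers [C] gives $\|U(it)\|_{L^s\to L^s}\le C_se^{2\pi|t|}$ for $1<s<\infty$, with $C_s$ depending only on $s$.

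If $\alpha<1/p<1/2$, choose $2<s<\infty$ with $1/p=\alpha+(1-2\alpha)/s$. By Stein's interpolation theorem, $U(\alpha)$ is bounded on $L^p$ uniformly in $\delta$. Letting $\delta\to0$, we obtain $\|A_p^\alpha f\|_p\le C_{p,\alpha}\|B_p^\alpha f\|_p$.

**Remark 2.11.** Let $0<s<1$, and let $J$ be a symmetric measure on $\mathbb R^d\times\mathbb R^d$ such that
$$\Lambda^{-2}\|(-\Delta)^{s/2}f\|_2^2\le\iint|f(x)-f(y)|^2\,dJ(x,y)\le\Lambda^2\|(-\Delta)^{s/2}f\|_2^2$$
for $f\in C_c^\infty(\mathbb R^d)$. The closure of the form in the middle is a Dirichlet form. If $\mathcal L$ is the associated operator, then Corollary 1.5(a) gives
$$(C\Lambda p')^{-1}\|(-\Delta)^{s/2}f\|_p\le\|\mathcal L^{1/2}f\|_p\le C\Lambda p'\|(-\Delta)^{s/2}f\|_p,\qquad1<p\le2.$$
The measure $J$ may be singular, and no pointwise bound on it or on the heat kernel is required.

**Remark 2.12.** Let $B=-\operatorname{div}(a\nabla)+b\cdot\nabla+V$ on $\mathbb R^d$ have real, bounded, measurable coefficients. Assume that $a(x)\xi\cdot\xi\ge|\xi|^2$ for $\xi\in\mathbb R^d$, that $\operatorname{div}b=0$, and that $V\ge0$. Then $B$ is a Dunford–Schwartz generator (see [O1, Chapter 4]) and $\|\nabla f\|_2^2\le\operatorname{Re}\langle Bf,f\rangle$. By Corollary 1.5(c),
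$$\|(-\Delta)^\alpha f\|_p\le C\kappa_\alpha^{1/2}p'\|B^\alpha f\|_p,\qquad1<p\le2,\quad0<\alpha<1/2.$$
The constant is independent of the dimension and of the sizes of $a$, $b$ and $V$.

**Remark 2.13.** Let $H$ be a bounded self-adjoint operator and let $\varphi:\mathbb R\to\mathbb R$ be $1$-Lipschitz. On the Schatten classes, $Ax=i[\varphi(H),x]$ and $Bx=i[H,x]$ generate groups of isometries, and $\|Ax\|_2\le\|Bx\|_2$ by the spectral theorem. For $1<p\le2$, Theorem 1.3 therefore contains the commutator estimate of Potapov and Sukochev [PS], with the optimal order of the constant found in [CMPS].

## 3. Counterexamples

The first two examples show that condition (1.6) is necessary. The first also shows that Theorem 1.3 does not extend to $p>q$. The third concerns the growth of the constant. All operators below are self-adjoint and generate sub-Markov semigroups. The constants $c$ and $C$ may change from line to line.

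**Counterexample 1.** Let $2<p<\infty$ and $1/p\le\alpha\le1$. There are pairs $A\le B$ for which $\|A^\alpha f\|_p/\|B^\alpha f\|_p$ is arbitrarily large.

Take $B=I-\Delta$ on $\mathbb R^2$. The convolution kernel $G_\beta$ of $B^{-\beta/2}$ is positive. For $|x|\le2$ and $0<\beta\le2$ it satisfies
$$G_\beta(x)\ge c_\beta|x|^{\beta-2},\qquad G_2(x)\le C\log(4/|x|)$$
(see [S, Chapter V, §3]). For $0<\varepsilon<1/4$ put $\ell=\log(1/\varepsilon)$, and let $A$ be multiplication by
$$V=c_0\,\varepsilon^{-2}\ell^{-1}\chi_{\{|x|<\varepsilon\}}.$$
If $c_0$ is a small absolute constant, then $G_2*V\le1$ on $\{|x|<\varepsilon\}$. Schur's test gives $\|V^{1/2}B^{-1}V^{1/2}\|_{L^2\to L^2}\le1$, that is, $A\le B$.

Let $g(x)=|x|^{-2/p}\chi_{\{2\varepsilon<|x|<1\}}$ and $f=B^{-\alpha}g$. Then $\|B^\alpha f\|_p\le(2\pi\ell)^{1/p}$, while
$$f(x)\ge c\int_{2\varepsilon}^1\rho^{2\alpha-2/p-1}\,d\rho\qquad\text{for }|x|<\varepsilon.$$
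Consequently,
$$\frac{\|A^\alpha f\|_p}{\|B^\alpha f\|_p}\ge\begin{cases}c\,\ell^{1-2/p}&\text{if }\alpha=1/p,\\ c\,\varepsilon^{2/p-2\alpha}\ell^{-\alpha-1/p}&\text{if }\alpha>1/p.\end{cases}$$
Both expressions tend to infinity as $\varepsilon\to0$.

**Counterexample 2.** Let $1<p<\infty$ and $1/2<\alpha\le1$. The same ratio can be arbitrarily large even if $\frac12B\le A\le B$.

On the circle $\mathbb R/2\pi\mathbb Z$, let
$$B=-\frac{d^2}{dx^2},\qquad A=-\frac d{dx}\,\frac{3+\cos nx}4\,\frac d{dx}.$$
Take $f(x)=\sin x$ and $\phi(x)=\sin(nx)\cos x$. Then $B^\alpha f=f$, and integration by parts gives $\langle Af,\phi\rangle=\pi n/8+O(1)$. We have $\|\phi\|_\infty\le1$ and $\|A\phi\|_\infty\le Cn^2$. The moment inequality for generators of contraction semigroups (see [Ha]) yields
$$\|A^{1-\alpha}\phi\|_{p'}\le C\|\phi\|_{p'}^\alpha\|A\phi\|_{p'}^{1-\alpha}\le Cn^{2-2\alpha}.$$
Since $\langle Af,\phi\rangle=\langle A^\alpha f,A^{1-\alpha}\phi\rangle$, we conclude that $\|A^\alpha f\|_p\ge c\,n^{2\alpha-1}$ for large $n$.

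**Counterexample 3.** Fix $0<\alpha\le1/2$. The factor $p'$ in Corollary 1.5(a), and hence in Theorem 1.3, cannot be replaced by $o(p')$ as $p\to1$.

On $\mathbb R^2$ let $B=-\Delta$ and $A=-\partial_1^2-\frac12\partial_2^2$. Schwartz functions whose Fourier transforms vanish near the origin are dense in $L^p$ for $1<p<\infty$. So the best constant for this pair is at least the $L^p$ norm of $U=A^\alpha B^{-\alpha}$.

The symbol of $U$ is homogeneous of degree zero, smooth away from the origin, and not constant. Its kernel therefore equals $\Omega(x/|x|)|x|^{-2}$ away from the origin, where $\Omega$ is smooth and not identically zero [S, Chapter III, Theorem 6]. Fix $g\in C_c^\infty(\mathbb R^2)$ with integral $1$. Then
$$Ug(x)=\Omega(x/|x|)|x|^{-2}+O(|x|^{-3})\qquad\text{as }|x|\to\infty.$$
Integrating over a cone on which $|\Omega|$ is bounded below, we obtain
$$\|Ug\|_p\ge c\,(p-1)^{-1/p}\ge c\,p',\qquad1<p\le2,$$
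while $\|g\|_p$ stays bounded.
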